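\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\un}{\underline}
\newcommand{\wh}{\widehat}
\newcommand{\e}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Symbolic dynamics without Pesin charts]
{Symbolic dynamics for surface diffeomorphisms without Pesin charts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Sarig codes a $C^{1+\beta}$ surface diffeomorphism by a locally
compact countable Markov shift. The coding is H\"older continuous, is
finite-to-one on the regular part of the shift, and captures every ergodic
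measure with entropy above a given $\chi>0$. We give a short self-contained
proof, which works in any dimension for $\chi$--hyperbolic measures. A weighted
$l^1$ estimate for a Green function replaces Pesin charts, graph transforms and
the comparison of chart parameters. A lexicographic choice of codes replaces the
refinement of a Markov cover.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\addtocounter{part}{-1}
\part{Introduction and statement of results}
\addtocounter{section}{1}

\subsection{Results}
Throughout, $f$ is a $C^{1+\beta}$ diffeomorphism, $0<\beta<1$, of a compact
$C^\infty$ Riemannian manifold $M$ without boundary. Write $\Per_n(f)$ for the
number of fixed points of $f^n$. Sarig \cite{S} settled conjectures of Katok and
Buzzi by proving the following two theorems.

\begin{thm}\label{T.per}
Let $\dim M=2$ and $h_{top}(f)>0$. If some invariant probability measure has
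entropy $h_{top}(f)$, then there is $p\geq1$ such that
$\liminf_{n\to\infty,\,p|n}e^{-nh_{top}(f)}\Per_n(f)>0$.
\end{thm}

\begin{thm}\label{T.mme}
Let $\dim M=2$ and $h_{top}(f)>0$. The set of ergodic measures of maximal
entropy is finite or countable.
\end{thm}

Both are consequences of a coding theorem, which is the main result of \cite{S}.
The purpose of this paper is to give a short proof of that theorem.

\subsection{Symbolic dynamics}
A countable directed graph defines a \emph{topological Markov shift}: the space
$\Sigma$ of its bi-infinite paths $\un v=(v_n)_{n\in\Z}$, with the left shift
$\sigma$ and the metric $\exp[-\min\{|n|:u_n\neq v_n\}]$. It is locally compact
when all in-degrees and out-degrees are finite. A path is \emph{regular} if some
vertex recurs infinitely often in its past and some vertex recurs infinitely
often in its future. The set $\Sigma^\#$ of regular paths contains the periodic
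ones and carries every invariant probability measure.

Fix $\chi>0$. An ergodic $f$--invariant probability measure is
\emph{$\chi$--hyperbolic} if it has no Lyapunov exponent in $[-\chi,\chi]$. We
call a set \emph{$\chi$--large} if it has full measure for all such measures. On
a surface, Ruelle's inequality \cite{Ru} for $f$ and $f^{-1}$ shows that every
ergodic measure with entropy greater than $\chi$ is $\chi$--hyperbolic. The next
three theorems are therefore Sarig's when $\dim M=2$. In higher dimension they
are due to Ben Ovadia \cite{BO}.

\begin{thm}\label{T.code}
There are a locally compact topological Markov shift $\wh\Sigma$ and a H\"older
continuous map $\wh\pi:\wh\Sigma\to M$ such that
$\wh\pi\circ\sigma=f\circ\wh\pi$, the set $\wh\pi(\wh\Sigma^\#)$ is
$\chi$--large, and $\wh\pi$ is finite-to-one on $\wh\Sigma^\#$.
\end{thm}

\begin{thm}\label{T.bound}
Each vertex $u$ has an integer $N(u)$ with the following property. If $u$ occurs
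infinitely often in the past of $\un v\in\wh\Sigma$, and $u'$ occurs infinitely
often in its future, then $\wh\pi(\un v)$ has at most $N(u)N(u')$ pre-images in
$\wh\Sigma^\#$.
\end{thm}

\begin{thm}\label{T.lift}
Every $\chi$--hyperbolic measure is the projection by $\wh\pi$ of an ergodic
$\sigma$--invariant probability measure. Every $\sigma$--invariant probability
measure on $\wh\Sigma$ has the same entropy as its projection.
\end{thm}

Pre-images are counted in $\wh\Sigma^\#$. The wording of
\cite[Theorems 1.3, 1.4]{S} omits this restriction, but the proof needs it:
Claims 1 and 2 in \cite[\S12.3]{S} treat all the competing chains as regular.
The form above is the one proved there and stated in later work, for example
\cite[Theorem 1.2(5)]{LS} and \cite[Theorems 0.1, 0.3]{BO}. We make no claim
about pre-images that are not regular.

Theorems \ref{T.per} and \ref{T.mme} follow as in \cite{S}, from Gurevich's
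theorem \cite{Gu}, \cite[Chapter 7]{Ki}. It concerns the shift of an irreducible
countable graph for which the supremum $H$ of the entropies of invariant
probability measures is finite. At most one measure attains $H$. If one does,
then there is $p$ such that, for every vertex $u$, the number of closed paths of
length $n$ based at $u$ is at least $c_ue^{nH}$, with $c_u>0$, for all large
multiples $n$ of $p$.

Take $0<\chi<h_{top}(f)$. By Theorem \ref{T.lift}, an ergodic measure of maximal
entropy lifts to an ergodic measure of the same entropy. The lift lives on one
of the countably many irreducible components of the graph, and
$H=h_{top}(f)$ for that component. Uniqueness in each component gives Theorem
\ref{T.mme}. If $f$ has a measure of maximal entropy then it has an ergodic one.
In the corresponding component, the closed paths of length $n$ at $u$ project to
fixed points of $f^n$, at most $N(u)^2$ to one. This gives Theorem \ref{T.per}.

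\subsection{Markov partitions}
In \cite{S} the coding comes from a countable Markov partition. We do not need
one, but it can be recovered quickly. Given a partition $\mathcal R$ of an
invariant set $Y$, let $W^s(x)$, resp.\ $W^u(x)$, be the set of $y\in Y$ such
that $f^nx$ and $f^ny$ lie in the same element for all $n\geq0$, resp.\ all
$n\leq0$.

\begin{thm}\label{T.part}
The set $Y=\wh\pi(\wh\Sigma^\#)$ has a countable Borel partition $\mathcal R$
such that:
\begin{enumerate}
\item if $x,y$ lie in the same element, then $W^u(x)\cap W^s(y)$ is a single
point;
\item as $n\to\infty$, $d(f^nx,f^ny)\to0$ for $y\in W^s(x)$, and
$d(f^{-n}x,f^{-n}y)\to0$ for $y\in W^u(x)$.
\end{enumerate}
\end{thm}

The other axioms in \cite[\S1.3]{S} hold by definition: sets of the same type
are equal or disjoint, $fW^s(x)\subset W^s(fx)$, and
$f^{-1}W^u(fx)\subset W^u(x)$.

\subsection{Comparison with earlier work}\

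\emph{Other proofs.} Sarig's construction has been extended and streamlined in
\cite{BO,LS,ALP}, surveyed in \cite{Li}, and recently carried over to flows with
fixed points \cite{BCLLY,LL}. All the versions we know use Pesin charts with two
size parameters, graph transforms, an inverse theorem that compares the
parameters of two sequences of charts, and the Bowen--Sinai refinement. The
proof of Theorems \ref{T.code}--\ref{T.lift} below uses none of these. Buzzi's
injective codings \cite{Bu} take a finite-to-one coding as their input, and the
Young towers of \cite{CLP} are built for a given measure.

\emph{Ideas taken from \cite{S}.} The plan is Sarig's adaptation of Bowen's
\cite{B1}: shadow pseudo-orbits, then obtain local finiteness from an inverse
problem for the regular ones. Our norm is an $l^1$ variant of Pesin's Lyapunov
norm, with Sarig's fixed weight. The way its recursion absorbs errors is the
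mechanism of \cite[Lemma 7.2]{S}. Our level function is a one-parameter form of
his window parameters, and as in \cite[\S8]{S} it is pinned down by recurrence.
The lifting of measures in \S\ref{S.meas} is his argument.

\emph{Ideas taken from elsewhere.} Shadowing by means of the Green function of
an exponential dichotomy is classical; see Palmer \cite{Pa}. An intrinsic
description of the coded points was given by Ben Ovadia \cite{BO2}. The relation
$\sim$ of \S\ref{S.rel} is a Bowen relation \cite{B2,Fr,BB,Bu}, and the
pigeonhole argument in \S\ref{S.fin} is Bowen's \cite{B2}. Selecting
lexicographically least paths with an automaton that remembers their competitors
is a standard device for automatic groups \cite{Ep} and transducers \cite{SdS}.
Section \ref{S.part} is a symbolic form of the Bowen--Sinai refinement
\cite{B1}. What we have not seen before is the solution of the inverse problem
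in \S\ref{S.inv}, and the use of lexicographic selection for this coding.

\subsection{Overview of the proof}
The hyperbolicity of a point $x$ is measured by one number $K(x)$, the norm of
its Green function in $l^1$ with weights $e^{\chi|n|}$. We cut the set of
hyperbolic points into cells, finitely many for each value of a slowly varying
majorant of $\log K$ called the level. A chain is a path in the graph of
transitions between cells.

In Part 1 we build a Green function along any chain and use it to find the
shadowing orbit. Errors at time $n$ have size $\delta/K_n$, where $K_n$ is the
value of $K$ at that point of the chain. Such errors are small perturbations in
the very norm that defines $K$, so no part of the exponent $\chi$ is lost.

In Part 2 this lets us compare $K_n$ with a quantity that depends only on the
shadowing orbit. It follows that two regular chains have the same image exactly
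when their symbols are related, at every time, by a locally finite relation.

Part 3 is combinatorial. We keep only the chains in which no finite piece can be
exchanged for a lexicographically smaller related one, and we enforce this rule
by attaching finitely many states to each cell.

\subsection{Notational conventions}
We write $\lambda=e^\chi$. Euclidean norms of vectors and operator norms of
matrices are denoted by $|\cdot|$. The letter $C$ stands for constants that
depend only on $M,f,\beta,\chi$ and may change from line to line. The parameter
$\delta\in(0,1)$ is small in terms of the same data, and $C$ never depends on
it.

\part{Chains and shadowing}

\section{Lyapunov norms}

\subsection{Euclidean coordinates}
Embed $M$ smoothly in $\R^d$, with $d>\dim M$. Passing to the Euclidean metric
changes neither Lyapunov exponents nor H\"older continuity. On a tubular
neighborhood of $M$, let $F$ be the nearest point projection to $M$ followed by
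$f$, and let $A_y=dF_y$. For $x\in M$ the matrix $A_x$ equals $df_x$ on $T_xM$
and vanishes on $T_xM^\perp$. Also
\begin{equation}\label{holder}
|A_x|\leq C,\qquad |A_y-A_x|\leq C|y-x|^\beta
\qquad(x\in M,\ y\in\R^d,\ |y-x|\leq\delta).
\end{equation}

\subsection{The norms}
Oseledets' theorem (see \cite{BP}) gives a $\chi$--large invariant Borel set
$\Lambda_0$ with a $df$--invariant Borel splitting $T_xM=E^s(x)\oplus E^u(x)$,
such that $\lim_{n\to\infty}\frac1n\log|df_x^nv|<-\chi$ on
$E^s(x)\setminus\{0\}$ and $\lim_{n\to\infty}\frac1n\log|df_x^{-n}v|<-\chi$ on
$E^u(x)\setminus\{0\}$.

Put $S_x=E^s(x)\oplus T_xM^\perp$ and $U_x=E^u(x)$. Let $P_x$ and $Q_x=I-P_x$ be
the projections of $\R^d=S_x\oplus U_x$ onto the two summands. Then
$A_xP_x=P_{fx}A_x$, and $A_x:U_x\to U_{fx}$ is bijective. Define a norm on
$\R^d$, and a number, by
\[
\|v\|_x=\sum_{n\geq0}\lambda^n|dF^n_xP_xv|+\sum_{n\geq1}\lambda^n|df_x^{-n}Q_xv|,
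\qquad K(x)=\max_{|v|=1}\|v\|_x .
\]
Clearly $|P_x|\leq K(x)$. Since $\|\nu\|_x=|\nu|$ for $\nu\in T_xM^\perp$, we
have $K\geq1$.

\begin{lem}\label{L.norm}
Let $x\in\Lambda_0$, $s\in S_x$, $u\in U_x$ and $v\in\R^d$. Then
$\|s+u\|_x=\|s\|_x+\|u\|_x$, and
\begin{align}
\|s\|_x&=|s|+\lambda\|A_xs\|_{fx},&
\|A_xu\|_{fx}&=\lambda(|u|+\|u\|_x),\label{eq}\\
\|v\|_x&\leq|v|+\lambda\|A_xv\|_{fx},&
\|A_xv\|_{fx}&\leq\lambda(|v|+\|v\|_x).\label{ineq}
\end{align}
\end{lem}

\begin{proof}
The identities come from the definition, after a shift of the summation index.
Write $v=s+u$. From $|s|\leq|v|+|u|$ and $|u|\leq|v|+|s|$ we get
\begin{align*}
\|v\|_x&\leq|v|+\lambda\|A_xs\|_{fx}+\lambda^{-1}\|A_xu\|_{fx},\\
\|A_xv\|_{fx}&\leq\lambda|v|+\bigl(\lambda|s|+\|A_xs\|_{fx}\bigr)+\lambda\|u\|_x .
\end{align*}
As $\lambda>1$, these imply \eqref{ineq}.
\end{proof}

\begin{lem}\label{L.temp}
The invariant Borel set
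$\Lambda=\{x\in\Lambda_0:\lim_{n\to\pm\infty}\frac1n\log K(f^nx)=0\}$ is
$\chi$--large.
\end{lem}

\begin{proof}
The first inequality in \eqref{ineq} gives $K(x)\leq CK(fx)$. Every unit vector
has the form $A_xv+\nu$ with $|v|\leq C$, $\nu\in T_{fx}M^\perp$ and
$|\nu|\leq1$, so the second gives $K(fx)\leq CK(x)$. Birkhoff's theorem for the
bounded function $\log K\circ f-\log K$ shows that both limits exist almost
everywhere. They vanish by Poincar\'e recurrence to the sets $\{K\leq j\}$.
\end{proof}

\subsection{Levels}
Let $\e=\beta\chi/2$. For $x\in\Lambda$ define
\[
k(x)=\lceil\e^{-1}\log K(x)\rceil,\qquad
\ell(x)=\max_{n\in\Z}\bigl(k(f^nx)-|n|\bigr),\qquad
r(x)=\bigl(\delta e^{-\e\ell(x)}\bigr)^{1/\beta}.
\]
We call the integer $\ell(x)\geq0$ the \emph{level} of $x$. It is finite by the
definition of $\Lambda$. Distinguishing $n=0$, $n>0$ and $n<0$ in the maximum,
we find
\begin{equation}\label{level}
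\ell(x)=\max\{k(x),\ \ell(fx)-1,\ \ell(f^{-1}x)-1\}.
\end{equation}
In particular $|\ell(fx)-\ell(x)|\leq1$. Since $K\leq e^{\e\ell}$, we also have
$r\leq Kr\leq Kr^\beta\leq\delta$.

\section{Cells and chains}

\begin{lem}\label{L.cells}
The set $\Lambda$ has a partition, whose elements we call \emph{cells}, such
that:
\begin{enumerate}
\item $k$, $\ell$ and $\ell\circ f^{-1}$ are constant on each cell, and hence so
is $r$;
\item if $x,y$ lie in a cell $a$, then $|x-y|$, $|P_x-P_y|$ and
$\max_{|v|=1}\bigl|\|v\|_x-\|v\|_y\bigr|$ are at most $r(a)^2$;
\item there are finitely many cells of each level.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{\ell=j\}$ the functions in (1) take finitely many values, and $x$ and
$P_x$ are bounded. The restrictions of the norms $\|\cdot\|_x$ to the unit
sphere are bounded by $e^{\e j}$ and are $e^{\e j}$--Lipschitz, so they form a
totally bounded family. Thus $\{\ell=j\}$ splits into finitely many sets with
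(1) and (2).
\end{proof}

\begin{defi}
The graph $\cG$ has the cells as vertices, and an edge $a\to b$ whenever
$f(a)\cap b\neq\varnothing$. Its Markov shift is $\Sigma$, and the elements of
$\Sigma$ are \emph{chains}.
\end{defi}

The level changes by at most one along an edge, so all degrees are finite. For
each edge $a\to b$ we fix a point $x_{ab}\in a\cap f^{-1}(b)$. A chain $\un a$
then has \emph{marked points} $x_n=x_{a_na_{n+1}}$. When the chain is
understood, a subscript $n$ means evaluation at $x_n$, as in
$A_n,P_n,K_n,\ell_n,r_n,\|\cdot\|_n$.

The points $fx_n$ and $x_{n+1}$ lie in the same cell. Hence
$\ell(fx_n)=\ell_{n+1}$ and $\ell(f^{-1}x_n)=\ell_{n-1}$, and \eqref{level}
gives
\begin{equation}\label{chainlevel}
\ell_n=\max\{k_n,\ \ell_{n+1}-1,\ \ell_{n-1}-1\}.
\end{equation}
Consequently
\begin{equation}\label{slow}
r_m\leq\lambda^{|n-m|/2}r_n,\qquad
K_{n+1}r_n\leq K_{n+1}r_n^\beta\leq C\delta .
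\end{equation}
For any matrix $B$, the triangle inequality and Lemma \ref{L.cells}(2) show that
$\|Bv\|_{n+1}$ and $\|A_nv\|_{fx_n}$ differ by at most
$(K_{n+1}|B-A_n|+r_{n+1}^2|A_n|)|v|$. Thus, for small $\delta$,
\begin{equation}\label{step}
K_{n+1}|B-A_n|\leq\sqrt\delta\quad\Longrightarrow\quad
\bigl|\|Bv\|_{n+1}-\|A_nv\|_{fx_n}\bigr|\leq\frac{|v|}{2\lambda}
\quad(v\in\R^d).
\end{equation}

\section{An infinite-to-one Markov extension}

\subsection{The Green function of a chain}
Fix a chain $\un a$.

\begin{lem}\label{L.green}
There are matrices $B_n$ and $G_{n,m}$ $(n,m\in\Z)$ such that
\begin{gather}
K_{n+1}|A_y-B_n|\leq C\delta\quad\text{whenever }|y-x_n|\leq r_n,\label{close}\\
G_{n,m}-B_{n-1}G_{n-1,m}=G_{n,m}-G_{n,m+1}B_m=1_{n=m}I,\label{inverse}\\
\sum_{n\in\Z}\lambda^{|n-m|}|G_{n,m}v|\leq2K_m|v|\qquad(v\in\R^d).\label{green}
\end{gather}
\end{lem}

\begin{proof}
We correct $A_n$ so that it respects the splittings. Put
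\[
J_n=P_{n+1}P_{fx_n}+Q_{n+1}Q_{fx_n}=I+(P_{n+1}-P_{fx_n})(2P_{fx_n}-I),
\qquad B_n=J_nA_n .
\]
Then $K_{n+1}|J_n-I|\leq3K_{n+1}K(fx_n)r_{n+1}^2\leq3\delta^2$. Together with
\eqref{holder} and \eqref{slow}, this gives \eqref{close}. It also shows that
$J_n$ is invertible. Since $J_nP_{fx_n}=P_{n+1}J_n$, we have
$B_nP_n=P_{n+1}B_n$, and $B_n:U_n\to U_{n+1}$ is bijective. Define
\[
G_{n,m}=\begin{cases}
B_{n-1}\cdots B_mP_m,&n\geq m,\\
-\bigl(B_{m-1}\cdots B_n|_{U_n}\bigr)^{-1}Q_m,&n<m,
\end{cases}
\]
where $G_{m,m}=P_m$. Then \eqref{inverse} is immediate.

By \eqref{eq} and \eqref{step}, for $s\in S_n$ and $u\in U_n$,
\[
\tfrac12|s|\leq\|s\|_n-\lambda\|B_ns\|_{n+1},\qquad
\tfrac12|u|\leq\lambda^{-1}\|B_nu\|_{n+1}-\|u\|_n .
\]
Apply the first inequality to $s=G_{n,m}v$ for $n\geq m$, and the second to
$u=G_{n,m}v$ for $n<m$. Multiply by $\lambda^{|n-m|}$ and add. Both sums
telescope, and they give
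$\frac12\sum_n\lambda^{|n-m|}|G_{n,m}v|\leq\|P_mv\|_m+\|Q_mv\|_m=\|v\|_m$.
\end{proof}

For sequences $w,\xi$ in $\R^d$ with $\sup_mK_m|\xi_m|<\infty$, put
\[
(Lw)_n=w_n-B_{n-1}w_{n-1},\qquad (G\xi)_n=\sum_mG_{n,m}\xi_m,\qquad
[w]_\pm=\sum_n\lambda^{\pm|n|}|w_n| .
\]
The series for $G\xi$ converges by \eqref{green}. By \eqref{inverse} we have
$LG\xi=\xi$, and $GLw=w$ if $w$ has finite support. Since
$\lambda^{\pm|n|}\leq\lambda^{|n-m|}\lambda^{\pm|m|}$, \eqref{green} also gives
\begin{equation}\label{key}
[G\xi]_\pm\leq2\sum_m\lambda^{\pm|m|}K_m|\xi_m| .
\end{equation}
We use the minus sign for shadowing and the plus sign for the inverse problem.

\subsection{Shadowing}

\begin{prop}\label{P.shadow}
Let $\un a$ be a chain with marked points $x_n$.
\begin{enumerate}
\item There is $z\in M$ with $|f^nz-x_n|\leq C\delta r_n\leq r_n$ for all
$n\in\Z$.
\item If $z,z'\in M$, and $f^nz$, $f^nz'$ are within $r_n$ of $x_n$ for all
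$|n|\leq N$, then $|z-z'|\leq C\lambda^{-N}$.
\end{enumerate}
\end{prop}

\begin{proof}
For $|v|\leq r_n$ let $g_n(v)=F(x_n+v)-x_{n+1}-B_nv$. By \eqref{close}, and
because $|g_n(0)|\leq r_{n+1}^2$,
\begin{equation}\label{g}
K_{n+1}|g_n(v)-g_n(v')|\leq C\delta|v-v'|,\qquad
K_{n+1}|g_n(v)|\leq C\delta r_{n+1}.
\end{equation}

(1) The set $X=\{w:|w_n|\leq r_n\text{ for all }n\}$ is complete in the metric
$[w-w']_-$. For $w\in X$ let $\Phi(w)=G\xi$, where $\xi_{n+1}=g_n(w_n)$. By
\eqref{green}, \eqref{g} and \eqref{slow},
\[
|\Phi(w)_n|\leq C\delta\sum_m\lambda^{-|n-m|}r_m\leq C\delta r_n .
\]
By \eqref{key} and \eqref{g}, $[\Phi(w)-\Phi(w')]_-\leq C\delta[w-w']_-$. So
$\Phi$ is a contraction of $X$. Its fixed point satisfies
$(Lw)_{n+1}=g_n(w_n)$, that is, $x_{n+1}+w_{n+1}=F(x_n+w_n)$. Since $F$ takes
values in $M$, the points $x_n+w_n$ form an orbit of $f$.

(2) Let $w_n=f^nz-f^nz'$ for $|n|\leq N$, and $w_n=0$ otherwise. For
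$-N\leq n<N$,
\[
(Lw)_{n+1}=g_n(f^nz-x_n)-g_n(f^nz'-x_n),
\]
so $K_{n+1}|(Lw)_{n+1}|\leq C\delta|w_n|$. The only other entries of $Lw$ that
can be nonzero are $(Lw)_{-N}=w_{-N}$ and $(Lw)_{N+1}=-B_Nw_N$. For these,
$K_m|(Lw)_m|\leq C$ by \eqref{slow}. Now \eqref{key} gives
$[w]_-=[GLw]_-\leq C\delta[w]_-+C\lambda^{-N}$, whence
$|w_0|\leq[w]_-\leq C\lambda^{-N}$.
\end{proof}

Thus exactly one point $z=\pi(\un a)$ satisfies $|f^nz-x_n|\leq r_n$ for all
$n$.

\begin{thm}\label{T.ext}
The map $\pi:\Sigma\to M$ is H\"older continuous, $\pi\circ\sigma=f\circ\pi$,
and $\pi(\Sigma^\#)$ is $\chi$--large.
\end{thm}

\begin{proof}
Equivariance follows from uniqueness. Chains that agree for $|n|\leq N+1$ have
the same marked points for $|n|\leq N$, so their images are within
$C\lambda^{-N}$. For $x\in\Lambda$, the cells containing the points $f^nx$ form
a chain with image $x$. By Poincar\'e recurrence, for almost every $x$ we have
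$\ell(f^nx)=\ell(x)$ for infinitely many $n$ of each sign. The chain is then
regular, by Lemma \ref{L.cells}(3).
\end{proof}

\part{Regular chains with the same image}

\section{The inverse problem}\label{S.inv}

\subsection{Comparison of norms}
For any $z\in M$ and $v\in\R^d$, consider the equation
\begin{equation}\label{response}
w_n-A_{f^{n-1}z}\,w_{n-1}=1_{n=0}\,v\qquad(n\in\Z),
\end{equation}
and put
\[
K^*(z)=\sup_{|v|=1}\ \inf\{[w]_+:w\text{ solves \eqref{response}}\}\in[0,\infty].
\]
This number depends only on the orbit of $z$, and not on any chain.

\begin{prop}\label{P.K}
If $\un a$ is a regular chain and $z=\pi(\un a)$, then
$\frac23K_0\leq K^*(z)\leq4K_0$.
\end{prop}

\begin{proof}
Write $D_n=A_{f^nz}$, and let $|v|=1$.

\emph{Upper bound.} On the Banach space $\{w:[w]_+<\infty\}$ consider the affine
map
\[
w\mapsto G\xi,\qquad \xi_n=1_{n=0}\,v+(D_{n-1}-B_{n-1})w_{n-1}.
\]
By \eqref{key} and \eqref{close}, it has Lipschitz constant at most
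$C\delta\leq\frac12$, and it sends $0$ to a sequence of norm at most $2K_0$. Its
fixed point has $[w]_+\leq4K_0$ and satisfies $Lw=\xi$, which is
\eqref{response}.

\emph{Lower bound.} By \eqref{close}, $K_{n+1}|D_n-A_n|\leq C\delta$. So
\eqref{step} applies to $D_n$, and \eqref{ineq} gives, for all $\eta\in\R^d$,
\[
\|\eta\|_n\leq\tfrac32|\eta|+\lambda\|D_n\eta\|_{n+1},\qquad
\|D_n\eta\|_{n+1}\leq\lambda\bigl(\tfrac32|\eta|+\|\eta\|_n\bigr).
\]
Let $w$ be any solution of \eqref{response} with $[w]_+<\infty$. Then
$w_{n+1}=D_nw_n$ for $n\neq-1$. Iterating the first inequality forward and the
second backward, we obtain for every $N\geq1$
\begin{align*}
\|w_0\|_0&\leq\tfrac32\sum_{n=0}^{N-1}\lambda^n|w_n|+K_N\lambda^N|w_N|,\\
\|D_{-1}w_{-1}\|_0&\leq\tfrac32\sum_{n=1}^{N}\lambda^n|w_{-n}|
+K_{-N}\lambda^N|w_{-N}| .
\end{align*}
We have $\lambda^N|w_{\pm N}|\to0$. Because $\un a$ is regular, each of $K_N$
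and $K_{-N}$ is bounded along a subsequence. So the last terms can be dropped in
the limit. Since $v=w_0-D_{-1}w_{-1}$, we get $\|v\|_0\leq\frac32[w]_+$.
\end{proof}

\subsection{Comparison of levels}
Let $c=\lceil\e^{-1}\log6\rceil$. It does not depend on $\delta$.

\begin{prop}\label{P.level}
If $\un a,\un b$ are regular and $\pi(\un a)=\pi(\un b)$, then
$|\ell(a_n)-\ell(b_n)|\leq c$ for all $n$.
\end{prop}

\begin{proof}
Proposition \ref{P.K}, applied to $\sigma^n\un a$ and $\sigma^n\un b$, shows
that the values of $K$ at their marked points differ by a factor of at most $6$.
Hence $k(b_n)\leq k(a_n)+c$ for all $n$.

Suppose that $\ell(b_n)>\ell(a_n)+c$ for some $n$. Then $\ell(b_n)>k(b_n)$, so
by \eqref{chainlevel} one of the indices $n'=n\pm1$ has
$\ell(b_{n'})=\ell(b_n)+1$. As $\ell(a_{n'})\leq\ell(a_n)+1$, we again have
$\ell(b_{n'})>\ell(a_{n'})+c$, and the step can be repeated forever. The level
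of $\un b$ rises at each step, so the index never turns back. Therefore
$\ell(b_m)\to\infty$ as $m\to+\infty$ or as $m\to-\infty$, contrary to
regularity. The other inequality follows by symmetry.
\end{proof}

\subsection{The fibers of $\pi$}\label{S.rel}
Call two cells \emph{related}, and write $a\sim b$, if
\[
|\ell(a)-\ell(b)|\leq c\quad\text{and}\quad
\dist(a,b)\leq\tfrac12\min\{r(a),r(b)\}.
\]
The relation is reflexive and symmetric, and each cell is related to finitely
many others. Two paths are \emph{related} if $a_n\sim b_n$ at all times. A chain
related to a regular chain is regular.

\begin{thm}\label{T.rel}
Let $\un a,\un b$ be chains.
\begin{enumerate}
\item If $a_n\sim b_n$ for $|n|\leq N$, then
$|\pi(\un a)-\pi(\un b)|\leq C\lambda^{-N}$.
\item If $\un a$ is regular and $z=\pi(\un a)$, then the fiber
$\cF(z)=\pi^{-1}(z)\cap\Sigma^\#$ is the set of all chains related to $\un a$.
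In particular it is compact.
\end{enumerate}
\end{thm}

\begin{proof}
Let $x_n,y_n$ be the marked points of $\un a,\un b$. Note that
$|\ell(a)-\ell(b)|\leq c$ implies $r(b)\leq\lambda^{c/2}r(a)$.

(1) For $|n|\leq N$, Proposition \ref{P.shadow}(1) and Lemma \ref{L.cells}(2)
give
\[
|f^n\pi(\un b)-x_n|\leq C\delta r(b_n)+r(b_n)^2+\dist(a_n,b_n)+r(a_n)^2
\leq(\tfrac12+C\delta)r(a_n).
\]
Now apply Proposition \ref{P.shadow}(2) to the chain $\un a$.

(2) Chains related to $\un a$ belong to $\cF(z)$, by (1). Conversely, let
$\un b\in\cF(z)$. Then $|\ell(a_n)-\ell(b_n)|\leq c$ by Proposition
\ref{P.level}, and
\[
|x_n-y_n|\leq C\delta\bigl(r(a_n)+r(b_n)\bigr)\leq\tfrac12\min\{r(a_n),r(b_n)\}.
\]
So $a_n\sim b_n$. Finally, $\cF(z)$ is a closed subset of a product of finite
sets.
\end{proof}

\part{Symbolic dynamics and Markov partitions}

\section{A finite-to-one extension}\label{S.fin}

\subsection{The graph}
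Fix a total order $<$ on the cells. The vertices of $\wh\cG$ are the pairs
$(a,T)$, where $a$ is a cell, $T$ is a set of cells related to $a$, and
$a\notin T$. There is an edge $(a,T)\to(a',T')$ when $a\to a'$ and
\begin{equation}\label{rule}
T'=\{b'\sim a':b\to b'\text{ for some }b\in T\}\ \cup\
\{b'\sim a':a\to b'\text{ and }b'<a'\}.
\end{equation}
We discard the vertices that lie on no bi-infinite path. Let $\wh\Sigma$ be the
Markov shift of $\wh\cG$, and put $\wh\pi\bigl((a_n,T_n)_n\bigr)=\pi(\un a)$.

Only finitely many vertices lie over each cell. Hence $\wh\cG$ has finite
degrees, and a path in $\wh\cG$ is regular if and only if the chain below it is.
By Theorem \ref{T.ext}, $\wh\pi$ is H\"older continuous and
$\wh\pi\circ\sigma=f\circ\wh\pi$. The next two propositions complete the proofs
of Theorems \ref{T.code} and \ref{T.bound}.

\subsection{The image}

\begin{prop}
$\wh\pi(\wh\Sigma^\#)=\pi(\Sigma^\#)$.
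\end{prop}

\begin{proof}
Only the inclusion $\supset$ needs proof. Let $z\in\pi(\Sigma^\#)$. For each
$N$, choose $\un a^N\in\cF(z)$ whose word on $[-N,N]$ is lexicographically
least, reading from the left. There are finitely many words to choose from. By
compactness, a subsequence converges to some $\un a\in\cF(z)$.

A \emph{rival} of $\un a$ on $[m,n]$, where $m\leq n$, is a path
$a_{m-1}\to b_m\to\cdots\to b_n$ with $b_m<a_m$ and $b_j\sim a_j$ for
$m\leq j\leq n$. Let $T_n$ be the set of last vertices of all rivals that end at
time $n$. These sets obey the recursion \eqref{rule}. It remains to check that
$a_n\notin T_n$, for then $(a_n,T_n)_n$ is a regular path in $\wh\cG$ with image
$z$.

Suppose that a rival on $[m,n]$ has $b_n=a_n$. Take $N>|m|+|n|$ such that
$\un a^N$ agrees with $\un a$ on $[m-1,n]$. Substituting $b_m\cdots b_n$ into
$\un a^N$ gives a chain related to $\un a^N$. It belongs to $\cF(z)$ by Theorem
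\ref{T.rel}, and its word on $[-N,N]$ is smaller. This contradicts the choice of
$\un a^N$.
\end{proof}

\subsection{The number of pre-images}
For a vertex $u=(a,T)$, let $N(u)$ be the number of vertices $(b,T')$ with
$b\sim a$.

\begin{prop}
Theorem \ref{T.bound} holds with this function $N$.
\end{prop}

\begin{proof}
Suppose that $\wh\pi(\un v)$ has $N(u)N(u')+1$ different regular pre-images.
Choose $m<0<n$ with $v_m=u$ and $v_n=u'$, so far apart that these pre-images are
pairwise different on $[m,n]$. By Theorem \ref{T.rel}(2), the chains below them
are related to each other and to the chain below $\un v$. So there are at most
$N(u)N(u')$ possibilities for the pair of vertices at times $m$ and $n$. Two of
the pre-images, say $(a_i,T_i)_i$ and $(b_i,T'_i)_i$, therefore agree at both
times.

By \eqref{rule}, $T_{i+1}$ is determined by $a_i$, $T_i$ and $a_{i+1}$. Hence
$\un a$ and $\un b$ must differ at some time in $(m,n)$. Let $j$ be the first
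such time, and assume by symmetry that $b_j<a_j$. Then $b_j\in T_j$, by the
second set in \eqref{rule}. By the first set, $b_i\in T_i$ for all $i\geq j$. In
particular $a_n=b_n\in T_n$, which the definition of a vertex forbids.
\end{proof}

\section{Invariant measures}\label{S.meas}

We use two standard facts. First, the domain of a countable-to-one Borel map
between standard Borel spaces splits into countably many Borel sets on which the
map is injective, and the map sends Borel sets to Borel sets
\cite[15.1, 18.10]{Ke}. Second, a factor map of invertible probability
preserving systems that is finite-to-one on a set of full measure preserves
entropy; this is a case of the Abramov--Rokhlin formula \cite{AR}.

\begin{proof}[Proof of Theorem \ref{T.lift}]
Invariant probability measures on $\wh\Sigma$ are carried by $\wh\Sigma^\#$, so
the second fact gives the statement on entropy.

Let $\mu$ be $\chi$--hyperbolic. For $z$ in the Borel set
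$Y=\wh\pi(\wh\Sigma^\#)$, let $\nu_z$ be the uniform probability on the finite
set $\wh\pi^{-1}(z)\cap\wh\Sigma^\#$. By the first fact, $z\mapsto\nu_z(E)$ is
Borel for every Borel set $E$. Since $\mu(Y)=1$ and $\sigma_*\nu_z=\nu_{fz}$,
the measure $\int\nu_z\,d\mu(z)$ is an invariant probability that projects to
$\mu$. As $\mu$ is ergodic, almost every ergodic component of this measure also
projects to $\mu$.
\end{proof}

\section{A countable Markov partition}\label{S.part}

This section proves Theorem \ref{T.part}; nothing above depends on it. For a
chain $\un a$, let $D^-(\un a)$ be the set of last vertices of the paths
$(b_n)_{n\leq0}$ related to $(a_n)_{n\leq0}$. Let $D^+(\un a)$ be the set of
first vertices of the paths $(b_n)_{n\geq0}$ related to $(a_n)_{n\geq0}$. For
$z\in Y=\pi(\Sigma^\#)$ put
\[
t(\un a)=\bigl(a_0,D^-(\un a),D^+(\un a)\bigr),\qquad
\tau(z)=\{t(\un a):\un a\in\cF(z)\}.
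\]
Each $\tau(z)$ is a finite subset of a fixed countable set. We let $\mathcal R$
be the partition of $Y$ according to the value of $\tau$.

\medskip
\noindent\emph{Step 1. The elements of $\mathcal R$ are Borel.}
By K\"onig's lemma, the sets $\{\un a:b\in D^\pm(\un a)\}$ are closed. So each
set $t^{-1}(t_0)$ is the intersection of a closed set and an open set, and it
meets every $\cF(z)$ in a $\sigma$--compact set. In a product of Polish spaces,
a Borel set with $\sigma$--compact sections has Borel projection
\cite[18.18]{Ke}. Hence $\{z\in Y:t_0\in\tau(z)\}$ is Borel.

\medskip
\noindent\emph{Step 2. Part (2), and uniqueness in part (1).}
Let $\un a\in\cF(x)$ and $\un b\in\cF(y)$. If $\tau(f^nx)=\tau(f^ny)$, then
$b_n$ is the $n$th symbol of a chain in $\cF(x)$, so $a_n\sim b_n$. By Theorem
\ref{T.rel}(1), $|f^nx-f^ny|\leq C\lambda^{-|n|}$ for $y\in W^s(x)$ and
$n\geq0$, and also for $y\in W^u(x)$ and $n\leq0$. For the same reason, two
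points with the same bi-infinite itinerary are equal.

\medskip
\noindent\emph{Step 3. Existence in part (1).}
When $a_0=b_0$, write $\un a*\un b$ for the chain with the past of $\un a$ and
the future of $\un b$. Suppose that $\tau(x)=\tau(y)$. Choose $\un a\in\cF(x)$
and $\un b\in\cF(y)$ with $t(\un a)=t(\un b)$, and let $z=\pi(\un a*\un b)$.
Then
\begin{equation}\label{splice}
\cF(z)=\{\un a'*\un b':\un a'\in\cF(x),\ \un b'\in\cF(y),\ a_0'=b_0'\}.
\end{equation}
Indeed, the chains on the right are related to $\un a*\un b$. Conversely, if
$\un e\in\cF(z)$ then $e_0\in D^+(\un b)=D^+(\un a)$, so the past of $\un e$
extends to a chain related to $\un a$. Likewise its future extends to a chain
related to $\un b$.

The set $D^+(\sigma^{n-1}\un e)$ consists of the cells related to $e_{n-1}$ that
have an edge into $D^+(\sigma^n\un e)$. So the pair
$\theta(\un e)=\bigl((e_n)_{n\leq0},D^+(\un e)\bigr)$ determines
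$t(\sigma^n\un e)$ for all $n\leq0$. To show that $z\in W^u(x)$, it is therefore
enough to show that $\theta(\cF(z))=\theta(\cF(x))$.

Given $\un a'\in\cF(x)$, choose $\un b'\in\cF(y)$ with $t(\un b')=t(\un a')$.
Then $\un a'*\un b'\in\cF(z)$ and $\theta(\un a'*\un b')=\theta(\un a')$.
Conversely, given $\un a'*\un b'$ as in \eqref{splice}, choose
$\un a''\in\cF(x)$ with $t(\un a'')=t(\un b')$. Then $\un a'*\un a''$ is related
to $\un a$, so it lies in $\cF(x)$, and
$\theta(\un a'*\un a'')=\theta(\un a'*\un b')$. Thus $z\in W^u(x)$. The same
argument with time reversed gives $z\in W^s(y)$. \qed

\end{document}
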